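\documentclass{amsart}

\usepackage[T1]{fontenc}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Ord}{\mathscr{O}}
\newcommand{\Sep}{\mathscr{S}}
\newcommand{\A}{\mathscr{A}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\lt}{lt}

\begin{document}

\title{\textsc{Elementary equivalence of ordered free groups}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give the elementary classification of the linearly ordered free groups of rank $n\ge 2$, asked for in Problem 1.55 of the Kourovka Notebook, for all orders in an explicit dense $G_\delta$ subset of the space of orders. For these orders a complete invariant consists of the rank together with the family of arithmetical sets met by the orbit of the order under the automorphism group. We also prove that every ordered non-abelian free group, without exception, has an undecidable theory. In each rank there are continuum many theories, and one of them is shared by continuum many non-isomorphic ordered free groups.
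\end{abstract}
\keywords{Ordered group, free group, positive cone, space of orders, elementary equivalence, undecidable theory, arithmetical set.}
\maketitle

\section*{Introduction}

An \emph{ordered group} is a group $G$ with a total order that is invariant under both left and right multiplication. Such an order can be identified with its \emph{positive cone} $P=\{x\in G\mid x\ge 1\}$. The orders on the free group $F_n$ of rank $n\ge 2$ then form a compact subspace $\Ord_n$ of $\{0,1\}^{F_n}$ \cite{Sik}. The group $\Aut(F_n)$ acts on this space, and its orbits are the isomorphism types of ordered free groups of rank $n$.

Problem 1.55 of the first issue (1965) of the Kourovka Notebook \cite{Kou} asks for an elementary classification of the ordered free groups with a fixed number of generators. In other words, one has to decide when $(F_n,P)$ and $(F_n,P')$ satisfy the same first-order sentences. The two neighbouring problems are well understood. Without the order, all non-abelian free groups are elementarily equivalent \cite{Sela,KM}, and their theory is decidable \cite{KM}. Ordered abelian groups were classified in the sixties, and their theory is decidable as well \cite{RZ,Kar,Gur}. For ordered free groups, recent work has concerned the topology of $\Ord_n$ \cite{DM,Mul}, and we know of no earlier result on their first-order theories.

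We begin by showing that the order always destroys decidability. One and the same formula defines multiplication on the positive part of every maximal cyclic subgroup of every ordered non-abelian free group, so that none of these groups has a decidable theory (Theorem \ref{undecidable}).

We then use this copy of arithmetic to write down a formula that is meant to evaluate a word, given by its code, at a tuple of elements. The orders for which the formula succeeds are called \emph{separating}. They are defined by a single sentence, and they form a dense $G_\delta$ subset $\Sep_n$ of $\Ord_n$ (Theorem \ref{generic}). The main step towards density is that finitely many strict inequalities never force $n$ elements of an ordered group to generate it freely (Proposition \ref{deformation}).

The classification is Theorem \ref{main}. If $P\in\Sep_n$, then an arbitrary ordered free group is elementarily equivalent to $(F_n,P)$ exactly when it has rank $n$ and the orbit of its order meets the same arithmetical subsets of $\Ord_n$ as the orbit of $P$. In particular the rank, which is invisible in the language of groups, becomes an elementary invariant. The passage from definable evaluation of words to such a classification follows the method used for group algebras and rich groups in \cite{KM2,KMS}. It follows that a dense set of orders is characterized by single sentences (Corollary \ref{rigid}). There are continuum many theories in each rank (Corollary \ref{many}), and yet elementary equivalence on $\Ord_n$ is strictly coarser than isomorphism (Proposition \ref{nonrigid}).

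Problem 1.55 is thus solved here outside a meagre set of orders, and not for every order. For two orders in $\Ord_n\setminus\Sep_n$ our criterion is still sufficient (Lemma \ref{easy}), but we do not know whether it is necessary.

\section{Ordered groups and the space of orders}

This section fixes the notation and collects the standard facts that will be used. Our references are \cite{Fuchs} for ordered groups and \cite{MKS} for free groups.

We write $x^y=y^{-1}xy$ and $[x,y]=x^{-1}x^y$. In an ordered group $|x|=\max(x,x^{-1})$, and $x\ll y$ means that $|x|^k<|y|$ for all $k\ge1$. Two non-trivial elements lie in the same \emph{archimedean class} when neither $x\ll y$ nor $y\ll x$. These classes are totally ordered by $\ll$.

\begin{proposition}\cite{Fuchs}\label{jump}
For any element $y\neq 1$ of an ordered group, the sets $\{x\mid x\ll y\}$ and $\{x\mid y\not\ll x\}$ are convex subgroups. The first is normal in the second, with abelian quotient.
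\end{proposition}

\begin{proposition}\cite{Vin}\label{vinogradov}
The free product of any family of ordered groups has an order extending the orders of the factors.
\end{proposition}

In a free group the centralizer of a non-trivial element is infinite cyclic, and two conjugate elements commute only if they are equal. In a non-abelian free group, non-trivial normal subgroups are non-abelian, and any two of them have non-trivial intersection. The terms $\gamma_c$ of the lower central series have trivial intersection, and the quotients by them are torsion-free nilpotent, hence orderable.

From now on $n\ge 2$ is fixed, and $F=F_n$ has basis $a_1,\dots,a_n$. A basis of the topology of $\Ord_n$ is given by the sets
\[U_S=\{P\in\Ord_n\mid S\subseteq P\setminus\{1\}\},\qquad S\subseteq F\text{ finite}.\]

\begin{definition}
A \emph{representation} is a homomorphism $\pi$ from $F$ to an ordered group. A representation $\pi'$ \emph{refines} $\pi$ when $\pi(x)>1$ implies $\pi'(x)>1$. An order $P$ is regarded as the identity representation $F\to(F,P)$.
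\end{definition}

\begin{lemma}\label{lift}
Let $\pi_0,\pi_1,\dots$ be a finite or infinite sequence of representations, each refining the previous one. Then some order on $F$ refines all of them.
\end{lemma}

\begin{proof}
Fix an order $P_0$. Declare $x\neq1$ to be positive if $\pi_i(x)>1$ for some $i$, or if $x\in P_0$ and $\pi_i(x)=1$ for all $i$. The positive elements are closed under products and conjugation, and exactly one of $x$ and $x^{-1}$ is positive.
\end{proof}

We also fix a computable enumeration without repetitions $w_0,w_1,\dots$ of the reduced words in $a_1^{\pm1},\dots,a_n^{\pm1}$. An order $P$ is then coded by the set $X_P=\{j\in\N\mid w_j\in P\}$.

\begin{definition}
A subset of $\Ord_n$ is \emph{arithmetical} when it has the form
\[\{P\in\Ord_n\mid(\N,+,\cdot,X_P)\models\alpha\}\]
for a first-order sentence $\alpha$. Two orders are \emph{arithmetically equivalent} when their $\Aut(F)$-orbits meet the same arithmetical subsets.
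\end{definition}

\begin{lemma}\label{easy}
If $P,P'\in\Ord_n$ are arithmetically equivalent, then $(F,P)$ and $(F,P')$ are elementarily equivalent.
\end{lemma}

\begin{proof}
The group operations are computable on indices, hence definable in $(\N,+,\cdot)$. For each sentence $\theta$ about ordered groups, the set $\{P\mid(F,P)\models\theta\}$ is therefore arithmetical. It is also a union of orbits.
\end{proof}

\section{The arithmetic of an ordered free group}

Throughout this section $H$ is an ordered non-abelian free group, of any rank.

\begin{lemma}\label{small}
For every $g\neq1$ in $H$ there is an element $e\neq1$ of $[H,H]$ with $e\ll g$.
\end{lemma}

\begin{proof}
Choose $h$ not commuting with $g$. After replacing $h$ by $h^{-1}$ if necessary, we have $|g^h|\le|g|$. The element $e=[g,g^h]$ is non-trivial because $g^h\neq g$, and $e\ll g$ by Proposition \ref{jump}.
\end{proof}

The relation $x\ll y$ is first-order definable in $H$. Indeed, it holds if and only if $y\ne1$ and either $x=1$ or every element commuting with $x$ is smaller than $|y|$.

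We call $t\in H$ \emph{indivisible} when $t>1$ and $t$ generates its centralizer. This is a first-order condition, since it says that $t$ is the least element $>1$ of its centralizer. For such a $t$ the set $t^\N=\{t^k\mid k\ge0\}$ is definable, and the group law and the order induce on it the addition and the order of $\N$.

\begin{proposition}\label{mult}
There is a formula which, in every $H$ and for every indivisible parameter $t$, defines the set $\{(t^k,t^l,t^{kl})\mid k,l\in\N\}$.
\end{proposition}

\begin{proof}
We claim that, for $k,l\ge1$, the integer $k$ divides $l$ if and only if
\begin{equation}\label{div}
\forall y\ \bigl(yt^{-k}\ll t\ \Rightarrow\ \exists z\ (zy=yz\ \wedge\ zt^{-l}\ll t)\bigr).
\end{equation}
The subgroup $C=\{x\mid x\ll t\}$ is normalized by $t$ and meets $\langle t\rangle$ trivially. If $l=kd$ and $y\in Ct^k$, then $y^d\in Ct^l$, so that \eqref{div} holds.

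Conversely, assume \eqref{div}. We may suppose that $k\geq2$. By Lemma \ref{small} there is an element $e\neq1$ in $C$, and it does not commute with $t$ because $e\notin\langle t\rangle$. The theorem of Lyndon and Sch\"utzenberger \cite{LS} states that, in a free group, a relation $u^iv^j=w^m$ with $i,j,m\ge2$ forces $u$ and $v$ to commute. Hence $y=e^2t^k$ is not a proper power, and its centralizer is $\langle y\rangle$. By \eqref{div}, some power $y^d$ lies in $Ct^l$. Since $y^d\in Ct^{kd}$, we get $l=kd$.

It remains to recall that multiplication is definable from addition and divisibility (compare \cite{Rob}). For $k\geq 1$ the number $k^2+k$ is the least common multiple of $k$ and $k+1$, and $2kl+k^2+l^2=(k+l)^2$.
\end{proof}

\begin{theorem}\label{undecidable}
The first-order theory of every ordered non-abelian free group is undecidable. More precisely, the theory of $(\N,+,\cdot)$ is computably reducible to the theory of any non-empty class of such groups.
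\end{theorem}

\begin{proof}
Given a sentence $\alpha$ of arithmetic, Proposition \ref{mult} allows us to write down effectively the sentence ``$\alpha$ holds in $t^\N$ for every indivisible $t$''. In each ordered non-abelian free group it has the same truth value as $\alpha$ has in $\N$.
\end{proof}

\section{Non-injective representations with prescribed signs}

The aim of this section is to show that any finite part of an order on $F$ is realized by a non-injective representation. As in \cite{DM,Mul}, we let $F$ act on the line and then modify the action. The resulting group is ordered by looking at the last point where an element is non-trivial, an idea going back to Chehata \cite{Che}.

\begin{lemma}\label{levels}
For every order on $F$ there are an action $(g,r)\mapsto gr$ of $F$ on $\R$ by increasing homeomorphisms and a map $\lambda\colon F\setminus\{1\}\to\R$ such that
\begin{itemize}
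\item[(i)] $\lambda(x)<\lambda(y)$ if and only if $x\ll y$;
\item[(ii)] $\lambda(gxg^{-1})=g\lambda(x)$;
\item[(iii)] $x$ fixes every $r\ge\lambda(x)$;
\item[(iv)] $\lambda$ is bounded above and is not bounded below.
\end{itemize}
\end{lemma}

\begin{proof}
The group $F$ acts by conjugation on the chain $\Gamma$ of its archimedean classes. By Proposition \ref{jump}, an element fixes its own class and all larger ones. The lexicographic product $\Gamma\times\mathbb{Q}$ is countable, dense and without endpoints, so we may identify it with $\mathbb{Q}$. The action of $F$ on the first factor then extends to an action on $\R$. Let $\lambda(x)$ be the point $(\gamma,0)$, where $\gamma$ is the class of $x$. Properties (i), (ii) and (iii) are immediate. Finally, $\Gamma$ has a greatest element since $F$ is finitely generated, and it has no least element by Lemma \ref{small}.
\end{proof}

We shall also use the \emph{universal group} $E$ of a groupoid $\A$. It is generated by the arrows of $\A$, subject to the relations $\beta\cdot\alpha=\beta\circ\alpha$ for all composable pairs.

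\begin{proposition}\cite{Hig}\label{universal}
\begin{enumerate}
\item A non-empty product of non-identity arrows, in which no two neighbours are composable, is non-trivial in $E$.
\item The group $E$ is the free product of a free group and of one vertex group from each connected component of $\A$.
\end{enumerate}
\end{proposition}

\begin{proposition}\label{deformation}
If $U_S$ is non-empty, then there is a non-injective representation $\pi$ with $\pi(s)>1$ for all $s\in S$.
\end{proposition}

\begin{proof}
We may assume that $S\neq\emptyset$. Apply Lemma \ref{levels} to an order in $U_S$, and put $\lambda(1)=-\infty$ and $\mu=\min\lambda(S)$. For $r\in\R$, the set $C_r=\{x\mid\lambda(x)<r\}$ is a non-trivial convex subgroup. It fixes $r$, and $gC_rg^{-1}=C_{gr}$.

If $F$ fixes a point $r\le\mu$, then $C_r$ is normal and disjoint from $S$, and the quotient map $F\to F/C_r$ has the required properties. We therefore assume that $F$ has no global fixed point in $(-\infty,\mu]$.

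\medskip
\emph{Step 1: a group of labels.}
Let $\A$ be the groupoid with set of objects $\R$ and with arrows $(g,r)\colon r\to gr$, where $(g,r)=(g',r)$ when $gC_r=g'C_r$. Composition is given by $(g',gr)\circ(g,r)=(g'g,r)$. Thus $(g,r)$ is an identity if and only if $\lambda(g)<r$.

The vertex group at $r$ is the quotient of the stabilizer of $r$ by the convex normal subgroup $C_r$. It is therefore ordered, and conjugation by arrows preserves these orders. By Propositions \ref{universal}(2) and \ref{vinogradov}, the universal group $E$ of $\A$ has an order extending the order of one vertex group in each component. By conjugation, it extends the orders of all vertex groups.

\medskip
\emph{Step 2: a new action.}
By Lemma \ref{small} there is an element $c\ne1$ of $[F,F]$ with $\lambda(c)<\mu$. Choose $\eta\in\R$ such that $\eta<v\mu$ for every suffix $v$ of a reduced word in $S\cup\{c\}$, the empty word and the whole word included. Define a new action $*$ of $F$ by increasing homeomorphisms, together with labels $\ell(w,r)\in E$, by
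\[
a_i*r=\begin{cases}a_ir&\text{if }r>\eta,\\ r+(a_i\eta-\eta)&\text{if }r\le\eta,\end{cases}
\qquad\quad
\ell(a_i,r)=\begin{cases}(a_i,r)&\text{if }r>\eta,\\ 1&\text{if }r\le\eta,\end{cases}
\]
and by the rule $\ell(uv,r)=\ell(u,v*r)\,\ell(v,r)$. This is possible because $F$ is free.

Say that $w$ is \emph{trivial at} $r$ when $w*r=r$ and $\ell(w,r)=1$, and let $\Sigma(w)$ be the set of points at which $w$ is not trivial. The rule for $\ell$ gives
\begin{equation}\label{supports}
\Sigma(uv)\subseteq\Sigma(u)\cup\Sigma(v),\qquad\Sigma(u^{-1})=\Sigma(u),\qquad\Sigma(vuv^{-1})=v*\Sigma(u).
\end{equation}
Hence $K=\{w\mid\Sigma(w)=\emptyset\}$ is a normal subgroup. Each set $\Sigma(w)$ is bounded above, because all generators are trivial at the points $r>\max(\eta,\sup\lambda)$.

\medskip
\emph{Step 3: if $w$ is trivial at $r$, then it is trivial on some interval $(r-\varepsilon,r]$.}
Apply the letters of $w$ one after the other, starting from $r$. Each step is either an element of $F$, acting by the old action and labelled by its arrow, or a translation, labelled by $1$. The list of these group elements and translations does not change when $r$ is slightly decreased. The following moves on the list preserve both the endpoint and the total label:
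\begin{itemize}
\item merging two adjacent steps of the same kind;
\item deleting a zero translation;
\item deleting an element $g\in F$ that is applied at a point $r'>\lambda(g)$.
\end{itemize}
Perform such moves until none is possible. The remaining arrows are not identities, and consecutive ones are separated by non-zero translations, so they are not composable. As $\ell(w,r)=1$, Proposition \ref{universal}(1) shows that no arrow remains. As $w*r=r$, no translation remains either. The moves that were used depend on $r$ only through finitely many strict inequalities $r'>\lambda(g)$, in which $r'$ varies continuously with $r$. The same moves therefore empty the list when $r$ is slightly decreased.

\medskip
\emph{Step 4: an order on $F/K$.}
Let $w\notin K$. By Step 3, the set $\Sigma(w)$ contains its supremum $m(w)$. The element $w$ fixes all larger points, hence also $m(w)$, and so $\ell(w,m(w))\ne1$. Declare $wK$ to be positive when $\ell(w,m(w))>1$. This depends only on the coset, and exactly one of $wK$ and $w^{-1}K$ is positive.

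If $uK$ and $vK$ are positive and $m=\max(m(u),m(v))$, then $uv$ is trivial above $m$ and $\ell(uv,m)=\ell(u,m)\ell(v,m)>1$. Moreover $m(vwv^{-1})=v*m(w)$ for all $v$, and the label of $vwv^{-1}$ at this point is conjugate in $E$ to $\ell(w,m(w))$. We have thus defined an order on $F/K$.

For $w\in S\cup\{c\}$ and $r\ge\mu$, the choice of $\eta$ ensures that no translation is used when $w$ is applied to $r$. Hence $w*r=wr$ and $\ell(w,r)=(w,r)$, and $w$ is trivial at $r$ exactly when $\lambda(w)<r$. For $s\in S$ this gives $m(s)=\lambda(s)$, and the label at this point is the positive coset $sC_{\lambda(s)}$. So $sK$ is positive.

\medskip
\emph{Step 5: the subgroup $K$ is non-trivial.}
We have just seen that $c$ is trivial at all $r\ge\mu$. When $r$ is very negative, all steps of $c$ are translations, and their sum is zero since $c\in[F,F]$. Consequently $\Sigma(c)\subseteq[\mu',\mu]$ for some real number $\mu'$.

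The action $*$ has no global fixed point in $(-\infty,\mu]$. Indeed, on $[\eta,\mu]$ the generators act as before, and a global fixed point below $\eta$ would force $a_i\eta=\eta$ for all $i$. The $*$-orbit of $\mu$ is then unbounded below, as its infimum would otherwise be fixed. Choose $v$ with $v*\mu<\mu'$, and put $c'=vcv^{-1}$. By \eqref{supports}, the sets $\Sigma(c)$ and $\Sigma(c')$ are disjoint, and they are invariant under $c$ and $c'$ respectively. It follows that $cc'$ and $c'c$ have the same value and the same label at every point, so that $[c,c']\in K$. If $K$ were trivial, the conjugate elements $c$ and $c'$ would commute, hence be equal. Then $\Sigma(c)=\emptyset$, that is, $c\in K$, which is a contradiction.

The quotient map $F\to F/K$ is the desired representation.
\end{proof}

\section{Separating orders and their density}

Let $H$ be an ordered non-abelian free group. A \emph{test} in $H$ is a quadruple $(t,w,g,x)$, where $t\ne1$ and $x$ are elements of $H$, $g\in H^n$, and $w=b_1\cdots b_m$ is a reduced word with letters $b_i\in\{a_1^{\pm1},\dots,a_n^{\pm1}\}$. We write $w(g)$ and $b_i(g)$ for the values obtained by substituting $g$ for $(a_1,\dots,a_n)$. Given $p,q\in H$ and $k\in\N$, put
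\[T_i=\bigl[\,p^{\,t^{ki}},\ q^{\,t^{k(m+1)i}}\,\bigr]\qquad(0\le i\le m).\]

\begin{definition}
The triple $(p,q,k)$ \emph{refutes} the test $(t,w,g,x)$ when
\begin{equation}\label{refute}
T_{i-1}^{\,b_i(g)}<T_i\quad(1\le i\le m)\qquad\text{and}\qquad T_m<T_0^{\,x}.
\end{equation}
The group $H$ is \emph{separating} when every test with $t$ indivisible and $x\neq w(g)$ is refuted by some triple. We denote by $\Sep_n$ the set of all $P\in\Ord_n$ such that $(F,P)$ is separating.
\end{definition}

\begin{lemma}\label{evaluation}
There are a sentence $\sigma$ and a formula $\mathrm{Ev}$ such that, for every ordered non-abelian free group $H$:
\begin{enumerate}
\item $H$ is separating if and only if $H\models\sigma$;
\item if $H$ is separating and $t$ is indivisible, then $H\models\mathrm{Ev}(t,t^j,g,x)$ if and only if $x=w_j(g)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The length and the letters of $w_j$ are computable from $j$. By Proposition \ref{mult} they are definable in $t^\N$, and so are the elements $t^{ki}$ and $t^{k(m+1)i}$. There is thus a formula $\mathrm{Ev}(t,t^j,g,x)$ saying that no triple refutes $(t,w_j,g,x)$.

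The first $m$ inequalities in \eqref{refute} imply that $T_0^{\,w(g)}\le T_m$. A test with $x=w(g)$ is therefore never refuted, and $x=w_j(g)$ always satisfies $\mathrm{Ev}$. It suffices to let $\sigma$ say that, for all indivisible $t$, all $u\in t^\N$ and all $g$, at most one $x$ satisfies $\mathrm{Ev}(t,u,g,x)$.
\end{proof}

To produce refutations we store a finite sequence in two elements of a wreath product and recover its terms by commutators. This device is due to B.~H. and H.~Neumann \cite{NN}.

\begin{proposition}\label{refinement}
Let $\pi$ be a non-injective representation and let $(t,w,g,x)$ be a test in $F$ with $x\ne w(g)$. There are a non-injective representation $\pi'$ refining $\pi$ and a triple $(p,q,k)$ such that the inequalities \eqref{refute} hold after applying $\pi'$.
\end{proposition}

\begin{proof}
Let $Q$ be the target of $\pi$. Replacing $\pi$ by the induced map to a lexicographic product $Q\times F/\gamma_c(F)$, which is still non-injective, we may assume that $\pi(t)\ne1$ and $\pi(x)\ne\pi(w(g))$. We may also assume that $\pi$ is surjective. Let $N$ be its kernel.

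Let $B$ be the free nilpotent group of class two on $\beta_1,\dots,\beta_n,\beta_1',\dots,\beta_n'$, with any order. The group $Q$ acts on the group $B^{(Q)}$ of finitely supported functions by $f^y(u)=f(uy^{-1})$, so that $\supp f^y=(\supp f)y$. Call $f\neq1$ positive when its value at the greatest point of its support is positive. This order is $Q$-invariant. Hence $W=B^{(Q)}\rtimes Q$ is ordered by comparing first in $Q$ and then in $B^{(Q)}$.

Let $\rho$ be a shortest non-trivial element of $N$. It describes a simple closed path in the Cayley graph of $Q$, whose edges $(y,i)$ go from $y$ to $y\pi(a_i)$. Let $Y$ be the set of vertices of this path, and choose $d\in Q$ with $Y^{-1}\cap dY^{-1}=\emptyset$. Let $f_i\in B^{(Q)}$ have the value $\beta_i$ at $1$, the value $\beta_i'$ at $d$, and be trivial elsewhere. Define
\[\pi'\colon F\to W,\qquad\pi'(a_i)=f_i\,\pi(a_i).\]
This representation refines $\pi$. It maps $N$ into a group of class two, so it is not injective.

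The function $\pi'(\rho)$ is a product of factors $(f_i^{\,y^{-1}})^{\pm1}$, one for each edge $(y,i)$ of the path. Fix one such edge. The value of $\pi'(\rho)$ at $y^{-1}$ is a word in $\beta_1,\dots,\beta_n$ with exponent sum $\pm1$ in $\beta_i$, and its value at $dy^{-1}$ is the same word in the primed letters. Let $\rho'=\rho^v$, where $dy^{-1}\pi(v)=y^{-1}$. The values of $\pi'(\rho)$ and $\pi'(\rho')$ at $y^{-1}$ are then independent in $B/[B,B]$, so they do not commute. Thus
\[z=\pi'([\rho,\rho'])\neq1.\]
Exchanging $\rho$ and $\rho'$ if necessary, we assume that $z>1$. Since $B^{(Q)}$ has class two, $\pi'([\rho^e,\rho'])=z^e$ for all $e\in\Z$.

Put $v_i=b_1(g)\cdots b_i(g)$, so that $v_0=1$ and $v_m=w(g)$. As $\pi(x)\neq\pi(v_m)$, the supports of $z^{\pi'(x)}$ and $z^{\pi'(v_m)}$ have different greatest points. We may therefore define
\[e_i=\begin{cases}i+1&\text{if }z^{\pi'(v_m)}\ll z^{\pi'(x)},\\ i-m-1&\text{if }z^{\pi'(x)}\ll z^{\pi'(v_m)},\end{cases}
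\qquad\quad z_i=(z^{e_i})^{\pi'(v_i)}\qquad(0\le i\le m).\]
In both cases
\[z_{i-1}^{\,\pi'(b_i(g))}<z_i\quad(1\le i\le m)\qquad\text{and}\qquad z_m<z_0^{\,\pi'(x)}.\]
It remains to find $(p,q,k)$ with $\pi'(T_i)=z_i$ for all $i$.

Let $A\subseteq Q$ be the union of the supports of the functions $\pi'(\rho^{v_j})$ and $\pi'((\rho')^{v_j})$, for $0\le j\le m$. Since $A$ is finite and $\pi(t)$ has infinite order, there is an integer $k\ge1$ such that the sets $A_h=A\,\pi(t)^{kh}$, for $h\in\Z$, are pairwise disjoint. Put
\[p=\prod_{j=0}^m(\rho^{e_j})^{v_jt^{-kj}},\qquad q=\prod_{l=0}^m(\rho')^{v_lt^{-k(m+1)l}}.\]
The $j$-th factor of $\pi'(p^{\,t^{ki}})$ is supported in $A_{i-j}$, and the $l$-th factor of $\pi'(q^{\,t^{k(m+1)i}})$ is supported in $A_{(m+1)(i-l)}$. Because $|i-j|\le m$, the equality $i-j=(m+1)(i-l)$ holds only for $j=l=i$. Commutators in $B^{(Q)}$ are computed pointwise, and we conclude that
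\[\pi'(T_i)=\pi'\bigl([(\rho^{e_i})^{v_i},(\rho')^{v_i}]\bigr)=z_i.\qedhere\]
\end{proof}

\begin{theorem}\label{generic}
The set $\Sep_n$ is an $\Aut(F)$-invariant dense $G_\delta$ subset of $\Ord_n$. Moreover, every non-injective representation is refined by an order in $\Sep_n$.
\end{theorem}

\begin{proof}
Invariance is clear. For a test $\tau=(t,w,g,x)$ with $x\ne w(g)$, let $V_\tau$ be the set of orders for which some triple refutes $\tau$. It is open, since \eqref{refute} consists of finitely many strict inequalities. It meets every non-empty $U_S$, as one sees by applying successively Proposition \ref{deformation}, Proposition \ref{refinement} and Lemma \ref{lift}. Now $\Sep_n$ is the intersection of the countably many dense open sets $V_\tau\cup U_{\{t^{-1}\}}$, taken over those tests in which $t$ is not a proper power. The first assertion follows from Baire's theorem.

For the second one, enumerate the tests with $x\neq w(g)$, apply Proposition \ref{refinement} to each of them in turn, and conclude by Lemma \ref{lift}.
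\end{proof}

\section{Characterization of elementarily equivalent ordered free groups}

Before proving the classification, let us explain why the isomorphism type cannot serve as the invariant in Problem 1.55. The argument is a zero-one law, in the spirit of the one used by Osin for finitely generated groups \cite{Osin}.

\begin{proposition}\label{nonrigid}
There are continuum many orders on $F$ that are elementarily equivalent and pairwise non-isomorphic.
\end{proposition}

\begin{proof}
For $x\ne1$, let $\lt(x)\in(\Z^n)^{\otimes k}$ be the lowest non-zero homogeneous term of positive degree in the Magnus expansion of $x$ \cite{MKS}. Given $M\in\mathrm{SL}_n(\R)$, call $x$ positive when the lexicographically first non-zero coordinate of $M^{\otimes k}\lt(x)$ is positive. This defines an order $P_M$, because $\lt$ is invariant under conjugation and induces an injective homomorphism on each $\gamma_k(F)/\gamma_{k+1}(F)$.

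We have $P_{DM}=P_M$ when $D$ is diagonal with positive entries. If $\varphi\in\Aut(F)$ induces $L\in\mathrm{SL}_n(\Z)$ on the abelianization, then $\lt(\varphi(x))=L^{\otimes k}\lt(x)$, so that $(F,P_{ML})\cong(F,P_M)$. For each sentence $\theta$, the Borel set $\{M\mid(F,P_M)\models\theta\}$ is thus invariant on the left under the positive diagonal subgroup and on the right under $\mathrm{SL}_n(\Z)$. By Moore's theorem \cite{Moore}, every closed non-compact subgroup of $\mathrm{SL}_n(\R)$ acts ergodically on $\mathrm{SL}_n(\R)/\mathrm{SL}_n(\Z)$. Each of these countably many sets is therefore null or conull, and almost all the groups $(F,P_M)$ have the same theory.

On the other hand, the order induced by $P_M$ on $F/[F,F]=\Z^n$ determines the direction of the first row of $M$. The isomorphism type of $(F,P_M)$ then determines this direction up to the countable group $\mathrm{GL}_n(\Z)$. A conull set of matrices contains continuum many such directions.
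\end{proof}

\begin{theorem}\label{main}
Let $P\in\Sep_n$ and let $H$ be an ordered free group of arbitrary rank. The following conditions are equivalent:
\begin{enumerate}
\item $H$ is elementarily equivalent to $(F,P)$.
\item $H$ has rank $n$, and $H\cong(F,P')$ for an order $P'$ that is arithmetically equivalent to $P$.
\end{enumerate}
\end{theorem}

\begin{proof}
\begin{itemize}
\item $(1)\Rightarrow(2)$: Let $\mathscr{X}\subseteq\Ord_n$ be the arithmetical set defined by a sentence $\alpha$. By Proposition \ref{mult} there is a sentence $\alpha^\sharp$ about ordered groups which asserts the existence of an indivisible $t$ and of an $n$-tuple $g$ with the following two properties:
\begin{itemize}
\item[(a)] the formula $\mathrm{Ev}(t,u,g,x)$ defines a bijection $u\mapsto x$ from $t^\N$ onto the whole group;
\item[(b)] $\alpha$ holds in $t^\N$, when the extra predicate is interpreted as the set of those $u$ whose image is $\ge1$.
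\end{itemize}
Consider any separating ordered free group $G$. By Lemma \ref{evaluation}(2), condition (a) says that $w\mapsto w(g)$ is a group isomorphism $F\to G$. Condition (b) then says that the order pulled back along this isomorphism belongs to $\mathscr{X}$. Accordingly,
\begin{equation}\label{translation}
G\models\alpha^\sharp\quad\Longleftrightarrow\quad G\cong(F,P'')\ \text{for some }P''\in\mathscr{X}.
\end{equation}

Now $H$ is non-abelian and satisfies $\sigma$, so it is separating by Lemma \ref{evaluation}(1). Hence \eqref{translation} applies both to $H$ and to $(F,P)$. Taking $\mathscr{X}=\Ord_n$ shows that $H\cong(F,P')$ for some $P'$. Letting $\mathscr{X}$ vary shows that the orbits of $P$ and $P'$ meet the same arithmetical sets.
\item $(2)\Rightarrow(1)$: This is Lemma \ref{easy}.\qedhere
\end{itemize}
\end{proof}

\begin{corollary}\label{rigid}
If $P\in\Sep_n$ and $X_P$ is definable in $(\N,+,\cdot)$, then a single sentence characterizes $(F,P)$ up to isomorphism among all ordered free groups. Such orders are dense in $\Ord_n$.
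\end{corollary}

\begin{proof}
The set $\{P\}$ is arithmetical, say defined by $\alpha$. By \eqref{translation}, the conjunction of $\sigma$, of $\alpha^\sharp$ and of the statement that the group is non-abelian has the required property.

By compactness, it can be decided from the halting problem whether $U_S$ is empty. Start from a non-empty $U_S$, and enlarge $S$ step by step while keeping $U_S$ non-empty. At each step, decide the sign of the next non-trivial element of $F$, and add the inequalities \eqref{refute} for the next test with $x\neq w(g)$, using the first triple for which this is possible. Such a triple exists since the sets $V_\tau$ in the proof of Theorem \ref{generic} are dense. The resulting order lies in $\Sep_n$. It is computable from the halting problem, hence definable in $(\N,+,\cdot)$.
\end{proof}

\begin{corollary}\label{many}
The orders in $\Sep_n$ fall into continuum many classes of elementary equivalence.
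\end{corollary}

\begin{proof}
For a real number $\xi>1$, consider the group $\R\rtimes\langle s\rangle$ in which $y^s=\xi y$ for $y\in\R$, ordered lexicographically with $s>1$ and $\R$ convex. Send $a_1$ to $s$, $a_2$ to a non-zero real number, and the other generators to the identity. This representation is not injective, so by Theorem \ref{generic} it is refined by some $P_\xi\in\Sep_n$.

The greatest archimedean class of $(F,P_\xi)$ consists of the elements with image outside $\R$, and the next one consists of the elements whose image is a non-zero real number. Both classes are definable by means of $\ll$. For positive integers $i$ and $j$, consider the sentence saying that $(y^x)^j>y^i$ for all $x>1$ in the first class and all $y>1$ in the second one. It is true if $\xi>i/j$ and false if $\xi<i/j$. The theory of $(F,P_\xi)$ therefore determines $\xi$.
\end{proof}

\begin{thebibliography}{99}

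\bibitem{Che} C. G. Chehata, \emph{An algebraically simple ordered group}, Proc. London Math. Soc. (3) \textbf{2} (1952), 183--197.

\bibitem{DM} S. Dovhyi and K. Muliarchyk, \emph{On the topology of the space of bi-orderings of a free group on two generators}, arXiv:2101.04637.

\bibitem{Fuchs} L. Fuchs, \emph{Partially ordered algebraic systems}, Pergamon Press, 1963.

\bibitem{Gur} Yu. Gurevich, \emph{Elementary properties of ordered Abelian groups}, Algebra i Logika \textbf{3} (1964), no.~1, 5--39.

\bibitem{Hig} P. J. Higgins, \emph{Notes on categories and groupoids}, Van Nostrand Reinhold, 1971.

\bibitem{Kar} M. I. Kargapolov, \emph{Classification of ordered Abelian groups by their elementary properties}, Algebra i Logika \textbf{2} (1963), no.~2, 31--46.

\bibitem{KM} O. Kharlampovich and A. Myasnikov, \emph{Elementary theory of free non-abelian groups}, J. Algebra \textbf{302} (2006), 451--552.

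\bibitem{KM2} O. Kharlampovich and A. Myasnikov, \emph{What does a group algebra of a free group know about the group?}, arXiv:1607.03138.

\bibitem{KMS} O. Kharlampovich, A. Myasnikov and M. Sohrabi, \emph{Rich groups, weak second-order logic, and applications}, in: Groups and Model Theory, De Gruyter, 2021.

\bibitem{Kou} E. I. Khukhro and V. D. Mazurov (eds.), \emph{Unsolved problems in group theory. The Kourovka Notebook}, arXiv:1401.0300.

\bibitem{LS} R. C. Lyndon and M. P. Sch\"utzenberger, \emph{The equation $a^M=b^Nc^P$ in a free group}, Michigan Math. J. \textbf{9} (1962), 289--298.

\bibitem{MKS} W. Magnus, A. Karrass and D. Solitar, \emph{Combinatorial group theory}, Dover, 1976.

\bibitem{Moore} C. C. Moore, \emph{Ergodicity of flows on homogeneous spaces}, Amer. J. Math. \textbf{88} (1966), 154--178.

\bibitem{Mul} K. Muliarchyk, \emph{Free products of bi-orderable groups}, arXiv:2403.14779.

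\bibitem{NN} B. H. Neumann and H. Neumann, \emph{Embedding theorems for groups}, J. London Math. Soc. \textbf{34} (1959), 465--479.

\bibitem{Osin} D. Osin, \emph{A topological zero-one law and elementary equivalence of finitely generated groups}, Ann. Pure Appl. Logic \textbf{172} (2021), 102915.

\bibitem{RZ} A. Robinson and E. Zakon, \emph{Elementary properties of ordered abelian groups}, Trans. Amer. Math. Soc. \textbf{96} (1960), 222--236.

\bibitem{Rob} J. Robinson, \emph{Definability and decision problems in arithmetic}, J. Symbolic Logic \textbf{14} (1949), 98--114.

\bibitem{Sela} Z. Sela, \emph{Diophantine geometry over groups VI: the elementary theory of a free group}, Geom. Funct. Anal. \textbf{16} (2006), 707--730.

\bibitem{Sik} A. S. Sikora, \emph{Topology on the spaces of orderings of groups}, Bull. London Math. Soc. \textbf{36} (2004), 519--526.

\bibitem{Vin} A. A. Vinogradov, \emph{On the free product of ordered groups}, Mat. Sbornik \textbf{25(67)} (1949), 163--168.

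\end{thebibliography}

\end{document}
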